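\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords---}} #1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Recovering cyclic dynamical systems from very few samples: a short proof by H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When all components of a polynomial dynamical system are shifts of one another, a single measurement of the state gives many equations for the same coefficients. Schaeffer, Tran, Ward, and Zhang showed that such a system, if sparse, can be recovered by $\ell^1$ minimization from very few random samples. Their proof combines a large deviation theorem for dependency graphs with a coherence theorem from compressive sensing. We give a short, self-contained proof that uses neither. Each random input affects at most $2p$ terms of an inner product between dictionary columns, where $p$ is the polynomial degree, so the inputs can be integrated out one at a time by H\"older's inequality. A single quadratic estimate then gives exact and stable recovery. The theorem is obtained with its stated constants, and the argument also lowers the dependence of the sampling rate on the degree from $p^6\,9^p$ to $p^2\,3^p$.
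\end{abstract}

\keywords{Dynamical Systems, Sparse Recovery, Cyclic Structure, Legendre Polynomials, H\"older's Inequality}

\section{Introduction}\label{sec:introduction}

Identifying a differential equation from measurements is a basic problem in data-driven modeling. A common approach is to expand the unknown right-hand side in a large family of candidate functions and to search for an expansion with few terms \cite{BPK}. In high dimensions there are far more candidates than measurements, so a recovery guarantee has to draw on randomness in the data or on structure in the model. This note concerns a guarantee that draws on both.

In \cite{STW}, sparse quadratic systems were recovered by $\ell^1$ minimization from short trajectories with random initial data. Schaeffer, Tran, Ward, and Zhang \cite{STWZ} then considered systems that are invariant under cyclic shifts of the $n$ coordinates. Their main result \cite[Theorem 3.4]{STWZ} states that $144\,p^6\,9^p s^2\log(n)/n$ trajectories suffice for a system of degree $p$ with $s$ active terms. The difficulty is that the $n$ rows produced by one trajectory are dependent. In \cite{STWZ}, the authors form a dependency graph, apply a Bernstein-type theorem of Janson \cite{Janson}, normalize the columns, and invoke a coherence-based recovery theorem (see \cite[Chapter 5]{FR}). Lu, Zhang, and He \cite{LZH} followed the same route for several trajectories and an $\ell^1-\ell^2$ penalty. Earlier, related dependent sums were split into independent groups in the analysis of Toeplitz matrices \cite{HBRN} and of second-order Volterra filters \cite{KG}.

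Another way to treat dependence is to count how many summands use each independent variable. Finner \cite{Finner} proved a generalized H\"older inequality governed by this count. Tail bounds of this type are known under the name of read-$k$ bounds \cite{GLSS}; for their derivation from Finner's inequality see \cite{PRW,DLLSV}, and for a Bernstein form see \cite[Lemma 3.8]{CMRSS}. On the deterministic side, the authors of \cite{BRT} and \cite[Section 10.1]{vdGB} observed that entrywise control of a Gram matrix gives a lower bound for its quadratic form on the cone containing the errors of $\ell^1$ methods.

\subsection{Contributions of this Work.}

We show that these two elementary ideas, neither of which is ours, give a complete proof of \cite[Theorem 3.4]{STWZ}. The proof needs no dependency graph, no splitting into independent groups, and no column normalization. It quotes no concentration or sparse recovery theorem. Its only tools are the inequalities of H\"older and Markov and standard properties of the Legendre polynomials. One argument covers all degrees $p\ge1$, all dimensions $n\ge 2$, and any number of trajectories. It also gives a smaller sampling rate and an explicit error constant.

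The setting is recalled in Section~\ref{sec:problem} and the theorem is proved in Section~\ref{sec:theory}. The case of Finner's inequality that we use is proved in a few lines in the Appendix. Theorem numbers for \cite{STWZ} refer to its arXiv version.

\section{Problem Statement}\label{sec:problem}

Let $\dot u=f(u)$ be an evolution equation in $\R^n$, $n\ge2$, whose components are polynomials of degree at most $p$, where $p\geq1$. The data consist of $K$ short trajectories, or bursts, $u(t_0;k),\dots,u(t_{m-1};k)$ for $1\le k\le K$, together with the corresponding velocities. Throughout, the $M:=nK$ initial values $u_j(t_0;k)$ are independent and uniformly distributed in $[-1,1]$.

\subsection{A Cyclic Condition}

For $1\le i\le n$, write $T_iu=(u_i,\dots,u_n,u_1,\dots,u_{i-1})$. The system is \emph{cyclic} if
\[
f_i(u)=f_1(T_iu)\qquad\text{for all } i.
\]
In this case it is enough to identify $f_1$, and each measurement gives $n$ values of $f_1$.

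\subsection{Bounded Orthogonal Dictionary}

Let $L_j$ be the Legendre polynomial of degree $j$, normalized in $L^2([-1,1],dx/2)$. It satisfies $L_0=1$ and $|L_j|^2\le 2j+1\le 3^j$ on $[-1,1]$. The candidate functions are the $N=\binom{n+p}{p}$ products
\[
\phi_\alpha(x)=L_{\alpha_1}(x_1)\cdots L_{\alpha_n}(x_n),\qquad \alpha_1+\dots+\alpha_n\le p .
\]
They are orthonormal for the uniform distribution on $[-1,1]^n$. Each of them depends on at most $p$ coordinates and satisfies $\phi_\alpha^2\le3^p$ on this cube.

The dictionary $A_L\in\R^{mnK\times N}$ has one row $\big(\phi_\alpha(T_iu(t_\ell;k))\big)_\alpha$ for each triple $(i,\ell,k)$. We denote by $A\in\R^{M\times N}$ the submatrix that comes from the initial data:
\begin{equation}\label{eq:A}
A_{r,\alpha}=\phi_\alpha\big(T_iu(t_0;k)\big),\qquad r=(i,k).
\end{equation}
If the system is cyclic and $f_1=\sum_\alpha c_\alpha\phi_\alpha$, then $A_Lc$ lists all the exact velocities, and $Ac$ lists those at time $t_0$.

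\section{Sparse Optimization and Recovery Guarantee}\label{sec:theory}

Given measured velocities $V$ and a tolerance $\sigma\ge0$, the coefficients are estimated by the Legendre basis pursuit problem
\begin{equation}
\min_{c'}\ \|c'\|_1\quad\text{subject to}\quad \|A_Lc'-V\|_2\le\sigma. \tag{L-BP$_\sigma$}\label{eq:lbp}
\end{equation}
When only the initial data are used, $A_L$ is replaced by $A$. A minimizer exists whenever the feasible set is nonempty, since that set is closed.

\subsection{Recovery Guarantee and Error Bounds}

We first estimate the Gram matrix of $A$. Below, $\|H\|_{\max}$ is the largest absolute value of an entry of $H$.

\begin{theorem}\label{thm:gram}
For $0<\delta\le1$,
\[
P\left(\big\|M^{-1}A^TA-I\big\|_{\max}>\delta\right)\le 2N^2\exp\left(-\frac{M\delta^2}{8p\,3^p}\right).
\]
\end{theorem}

\begin{proof}
Fix two columns $\alpha,\beta$ and a sign $\pm$, and set
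\[
Y_r=A_{r,\alpha}A_{r,\beta},\qquad Z_r=\pm(Y_r-I_{\alpha,\beta}).
\]
Each $T_iu(t_0;k)$ is uniform on the cube, so $\E Z_r=0$ by orthonormality. We have $|Z_r|\le3^p$, since $|Y_r|\le 3^p$ and since $Y_r\ge0$ when $\alpha=\beta$. Also, $\E Z_r^2\le\E Y_r^2\le3^p\,\E A_{r,\beta}^2=3^p$. Take $\theta=\delta/(2\cdot3^p)$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
\[
\E\, e^{\theta Z_r}\le1+\theta^2\,3^p\le e^{\theta\delta/2}.
\]

The product $\phi_\alpha\phi_\beta$ depends on at most $2p$ coordinates, and a given input $u_j(t_0;k)$ is moved to a given coordinate by exactly one shift. Thus \emph{each input enters at most $2p$ of the variables $Z_r$}. Markov's inequality, followed by H\"older's inequality in each input (Lemma~\ref{lem:holder} with $q=2p$), yields
\[
P\Big(\sum_rZ_r\ge M\delta\Big)
\le e^{-\frac{\theta M\delta}{2p}}\;\E\prod_r\big(e^{\theta Z_r}\big)^{\frac1{2p}}
\le e^{-\frac{\theta M\delta}{2p}}\prod_r\big(\E\, e^{\theta Z_r}\big)^{\frac1{2p}}
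\le e^{-\frac{\theta M\delta}{4p}}.
\]
The last exponent equals $-M\delta^2/(8p\,3^p)$. Summing over the $2N^2$ choices of $\alpha$, $\beta$, and the sign completes the proof.
\end{proof}

The next step is deterministic. It is the cone argument of \cite{BRT,vdGB} with explicit constants.

\begin{lemma}\label{lem:cone}
Let $s\geq 1$, and let $B$ be a matrix with $\|B^TB-I\|_{\max}\le 2/(9s)$. If $c$ is $s$-sparse and $\|c+h\|_1\le\|c\|_1$, then $\|h\|_1\le6\sqrt s\,\|Bh\|_2$.
\end{lemma}

\begin{proof}
Let $S=\supp(c)$. From $\|c\|_1\ge\|c+h\|_1\ge\|c\|_1-\|h_S\|_1+\|h_{S^c}\|_1$ we get $\|h\|_1\le2\|h_S\|_1\le2\sqrt s\,\|h\|_2$. Therefore,
\[
\|Bh\|_2^2=\|h\|_2^2+h^T(B^TB-I)h\ge\Big(\frac1{4s}-\frac2{9s}\Big)\|h\|_1^2=\frac{\|h\|_1^2}{36\,s}.\qedhere
\]
\end{proof}

Together, the two estimates give recovery for any number of bursts.

\begin{theorem}\label{thm:sampling}
Let $s\ge1$ and
\[
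\varepsilon=2N^2\exp\left(-\frac{nK}{162\,p\,3^p\,s^2}\right).
\]
With probability at least $1-\varepsilon$, the following holds for all $V$ and $\sigma\geq0$, with either dictionary $A_L$ or $A$. If an $s$-sparse vector $c$ is feasible for Problem~\eqref{eq:lbp}, then every minimizer $c^\#$ satisfies
\begin{equation}\label{eq:error}
\|c-c^\#\|_1\le12\,\sqrt{\frac{s}{nK}}\;\sigma .
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gram} with $\delta=2/(9s)$, the matrix $B=A/\sqrt M$ satisfies the hypothesis of Lemma~\ref{lem:cone} with probability at least $1-\varepsilon$. Let $h=c^\#-c$. Minimality gives $\|c+h\|_1\le\|c\|_1$. Feasibility of both vectors gives $\|Ah\|_2\le2\sigma$ with either dictionary, because the rows of $A$ are among those of $A_L$ (as noted in \cite{STW}). The lemma now gives Equation~\eqref{eq:error}.
\end{proof}

The main theorem of \cite{STWZ} follows by substituting its sampling rate. The universal constant in its error bound can be taken to be $d=1$.

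\begin{theorem}[{\cite[Theorem 3.4]{STWZ}}]\label{thm:main}
Let $\dot u=f(u)$ be a cyclic system of degree at most $p$ in $\R^n$, and suppose that the Legendre coefficient vector $c$ of $f_1$ has at most $s$ nonzero entries, where $n\ge2$ and $p,s\ge1$. Suppose that the initial data of the $K$ bursts are independent and uniform in $[-1,1]^n$, and that
\begin{equation}\label{eq:bursts}
K\ge\frac{144\,p^6\,9^p\,s^2\log n}{n}.
\end{equation}
Then, with probability exceeding $1-\left(\frac ep+\frac e{2p^2}\right)^{2p}n^{-2p/11}$, both of the following hold.
\begin{enumerate}
\item If the velocities are exact and $\sigma=0$, then $c$ is the unique solution of Problem~\eqref{eq:lbp}.
\item If the approximate initial velocities $\widetilde{\dot u}(t_0;k)$ satisfy
\[
\frac1K\sum_{k=1}^K\big\|\widetilde{\dot u}(t_0;k)-\dot u(t_0;k)\big\|_2^2\le\eta^2,
\]
then every minimizer $c^\#$ of Problem~\eqref{eq:lbp}, with dictionary $A$ and $\sigma=\sqrt K\,\eta$, satisfies
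\[
\|c-c^\#\|_1\le12\sqrt{s/n}\;\eta\le s\,\sigma .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $c$ is feasible, so both claims follow from Equation~\eqref{eq:error}; the last inequality uses $nK\ge144\,s$. It remains to bound $\varepsilon$. Since $n\ge2$, we have $N\le(n+1)^p\le(3n/2)^p$ and $p\le n^{p-1}$. Hence
\[
2N^2<(en)^{2p}\le(e/p)^{2p}\,n^{2p^2}.
\]
By Equation~\eqref{eq:bursts}, $nK/(162\,p\,3^ps^2)\ge\frac89\,3^pp^5\log n\ge\frac83\,p^5\log n$. Thus
\[
\varepsilon<\Big(\frac ep\Big)^{2p}n^{2p^2-8p^5/3}\le\Big(\frac ep\Big)^{2p}n^{-2p^5/3}\le\Big(\frac ep+\frac e{2p^2}\Big)^{2p}n^{-2p/11}.\qedhere
\]
\end{proof}

As in \cite[Proposition 3.5]{STWZ}, the error bound identifies the active terms when the noise is small.

\begin{proposition}
In part 2 of Theorem~\ref{thm:main}, let $S=\supp(c)$ and suppose that $12\sqrt{s/n}\,\eta<\min_{\alpha\in S}|c_\alpha|$. Then $S$ indexes the $|S|$ entries of $c^\#$ of largest magnitude.
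\end{proposition}

\begin{proof}
For $\alpha\in S$ and $\beta\notin S$, we have $|c^\#_\alpha|-|c^\#_\beta|\ge|c_\alpha|-\|c-c^\#\|_1>0$.
\end{proof}

The proof in \cite{STWZ} assumes $2p^2\le n$ and $p\ge2$ in its coherence estimate. We need only $n\ge2$; for $n=1$, Equation~\eqref{eq:bursts} imposes no condition. Moreover, at the threshold in Equation~\eqref{eq:bursts}, that estimate gives a coherence of about $1/s$, while the recovery theorem quoted there asks for less than $1/(2s-1)$. The proof above shows that the constant $144$ is nevertheless valid.

The algorithm in \cite{STWZ} rescales the columns of $A$ to unit length, and this version is covered on the same event. Let $\delta=2/(9s)$, and let $D$ be the diagonal matrix of column norms, so that $D_{\alpha,\alpha}^2\ge(1-\delta)M$. Then $B=\sqrt{1-\delta}\,AD^{-1}$ also satisfies $\|B^TB-I\|_{\max}\le\delta$. By Lemma~\ref{lem:cone}, a minimizer $y^\#$ for the dictionary $AD^{-1}$ obeys $\|y^\#-Dc\|_1\le12\sqrt{(1-\delta)s}\,\sigma$. Hence $c^\#=D^{-1}y^\#$ obeys Equation~\eqref{eq:error}.

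Finally, the shifts were used only through two facts: the arguments in each row are independent and uniform, and each input occupies a given coordinate in at most one row. Both facts remain true for the higher-dimensional, localized, and restricted dictionaries of \cite[Sections 2.4 and 2.5]{STWZ} when the inputs are independent and uniform. Theorem~\ref{thm:sampling} therefore holds for these as well, with $nK$ replaced by the number of rows from the initial data and $N$ by the number of columns.

\section{Conclusion and Future Directions}

The recovery guarantee for cyclic systems reduces to one count, namely that each input enters at most $2p$ terms of a Gram entry, and one quadratic inequality. By Theorem~\ref{thm:sampling}, recovery fails with probability at most $\rho$ once
\[
K\ge\frac{162\,p\,3^p\,s^2\,\log(2N^2/\rho)}{n}.
\]
For fixed $\rho$, this is of order $p^2\,3^ps^2\log(n)/n$.

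The factor $s^2$ comes from controlling the Gram matrix entry by entry. For partial random circulant matrices, chaining gives a rate that is linear in $s$ up to logarithms \cite{KMR}. Our argument does not give such a rate, and it would be interesting to obtain one for cyclic dictionaries of higher degree.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

The following is a special case of Finner's inequality \cite{Finner}, with its usual proof.

\begin{lemma}\label{lem:holder}
Let $F_1,\dots,F_M$ be bounded nonnegative functions of finitely many independent random variables $\xi_j$. If each $\xi_j$ enters at most $q$ of the functions, where $q\ge1$ is an integer, then
\[
\E\prod_rF_r^{1/q}\le\prod_r(\E F_r)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $\E_j$ denote integration in $\xi_j$ alone. The factors that do not involve $\xi_j$ come out of $\E_j$ and satisfy $F_r=\E_jF_r$. At most $q$ factors remain. H\"older's inequality for $q$ factors, some of which may be the constant $1$, gives
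\[
\E_j\prod_rF_r^{1/q}\le\prod_r(\E_jF_r)^{1/q}.
\]
The functions $\E_jF_r$ satisfy the same hypothesis in the remaining variables. Repeating this step for each $j$ proves the lemma.
\end{proof}

\end{document}
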